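\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,cmll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\beh}{\mathsf{b}}
\newcommand{\der}{\mathsf{der}}
\newcommand{\wk}{\mathsf{wk}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\dig}{\mathsf{dig}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\mon}{\mathsf{mon}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Full Exponentials for Interaction Graphs with Discrete Dialects}
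\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seiller's interaction graphs with discrete dialects are known to interpret a polarised version of Elementary Linear Logic, and continuous dialects were believed necessary for anything stronger. We show that they are not. With discrete dialects, measure-preserving edges and carriers of finite measure, we interpret the usual unpolarised sequent calculus of full second-order linear logic. Before its dialect is normalised, the interpretation of a proof is invariant under every step of cut-elimination, up to observational equivalence. The result is optimal: with finite dialects, no exponential at all validates promotion, dereliction and contraction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Geometry of Interaction}

Girard's Geometry of Interaction \cite{Gir89} represents proofs of linear logic by dynamical objects, and cut-elimination by an operation on them called execution. The same objects serve as tests. Measuring the interaction of two of them gives an orthogonality relation, and formulas are recovered as sets closed under bi-orthogonality. Two things are asked of such a model. A proof should yield a successful element of the set that interprets its conclusion, and tests should not distinguish a proof from its reducts.

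Exponentials make both requirements hard to meet. The classical solution takes ${!}a$ to be infinitely many copies of $a$, side by side \cite{Gir95}. The space on which ${!}a$ acts then has infinite measure, which is a problem when the measurement is an integral over that space. The hyperfinite model \cite{Gir11} keeps this measure finite, at the price of bounded exponentials.

\subsection{Interaction Graphs and Graphings}

In Seiller's interaction graphs \cite{Sei16a,Sei17} the objects, called \emph{projects}, are built from graphings. These are graphs whose edges are measurable partial maps on a \emph{carrier}. Execution computes alternating paths, and the measurement integrates over alternating circuits. A graphing may also use a private probability space of control states, its \emph{dialect}. Linear formulas are interpreted by sets of projects called \emph{behaviours}.

Our starting point is \cite{Sei19}, where dialects are discrete. Its main theorem is soundness for $\mathrm{ELL}_{\mathrm{pol}}$, a polarised calculus for second-order Elementary Linear Logic. Formulas come in three sorts, the additive rules are confined to one of them, and there is neither dereliction nor digging. Full exponentials were obtained in \cite{Sei16b}, on the basis of the same polarised types, by allowing continuous dialects. A model over Markov kernels followed \cite{Sei24}. The introduction of \cite{Sei19} states the belief that continuous dialects are necessary for any exponential stronger than the elementary one, and the recent account \cite{LPS26} lists the discrete model as elementary. To our knowledge, invariance under all steps of cut-elimination has not been shown for any of these models.

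\subsection{Contributions}

We determine which dialects full linear logic requires.

\begin{thmA}[Theorem~\ref{thm:main}]
In the model with discrete dialects, measure-preserving edges and carriers of finite measure, every proof of the usual sequent calculus for second-order classical linear logic is interpreted by a successful project in the behaviour of its conclusion. Variables may denote arbitrary behaviours on the unit interval. This project is the normalised sum of a countable family, and the family is invariant under every step of cut-elimination, up to observational equivalence.
\end{thmA}

\begin{thmB}[Theorem~\ref{thm:finite}]
With finite dialects, there is no operation ${!}$ on behaviours that preserves truth and makes both $\forall X.\,{!}X\multimap X$ and $\forall X.\,{!}X\multimap{!}X\otimes{!}X$ true.
\end{thmB}

So continuous dialects are not needed, but infinite ones are. Theorem~A also removes the polarities, and it interprets quantifiers without the dilations used in \cite{Sei17,Sei19}. Theorem~B applies to every conceivable exponential, whereas the obstruction to dereliction in \cite{Sei19} concerns the one constructed there.

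The exponential of \cite{Sei19} moves the dialect of $a$ into the carrier. Ours is instead the series $\sum_k a^{\otimes k}/k!$, with the $k$-th term compressed into an interval of length $2^{-k-1}$. Power series are a familiar source of exponentials, from normal functors \cite{Gir88} to the Taylor expansion \cite{ER08} and the formula of \cite{MTT09}. The paths in their individual terms are studied in \cite{dF08,Sol15}. The difficulty here is to fit the series into a finite carrier and a probability space without leaving the behaviour. We do this with a reversible transmission protocol, and with an orthogonality under which each test meets exactly one term. That condition is borrowed from Loader's totality spaces \cite{Loa94}, and the types are built by the orthogonality method of Hyland and Schalk \cite{HS03}.

\subsection{Outline of the paper}

Section~\ref{sec:ig} recalls the model. Section~\ref{sec:carrier} gives the transmission protocol. Section~\ref{sec:fans} introduces the families that interpret proofs, and treats multiplicatives and additives. Section~\ref{sec:exp} constructs the exponential and proves the impossibility results. Section~\ref{sec:sound} proves soundness and invariance.

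\section{Interaction Graphs}\label{sec:ig}

\subsection{Basic Definitions}

We fix a Borel map $m:\,]0,1]\to[0,\infty]$ with $m(1)=\infty$, and a weight $\omega_0$ with $0<m(\omega_0)<\infty$. The standard example is $m(x)=-\log(1-x)$. A \emph{carrier} is a Borel subset of $\mathbb R$, and $V\sqcup W$ is a union of disjoint copies of $V$ and $W$. We put $U=[0,1[$.

\begin{definition}
A \emph{slice} of carrier $V$ consists of a \emph{wager} $w\in[0,\infty]$, a finite non-empty set $D$ of \emph{states} with the uniform probability, and a countable family of \emph{edges}. An edge $e$ has a weight $\omega(e)\in\,]0,1]$, and is a measure-preserving Borel bijection from some $P\times\{d\}$ onto some $Q\times\{d'\}$, where $P,Q\subset V$ and $d,d'\in D$. Slices are taken up to null sets, subdivision of edges and renaming of states.
\end{definition}

A \emph{network} is a finite family of slices such that no point lies in three of their carriers. Each of them acts on the union of the carriers times the product of the state sets, leaving the states of the others unchanged. A \emph{path} is a word of edges $e_1\dots e_n$, with consecutive edges from different slices, together with a point at which their composite is defined. It is a \emph{cycle} if it returns to that point, $e_n$ and $e_1$ come from different slices, and it is not a repetition of a shorter such path. A \emph{circuit} is a cycle up to rotation.

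\begin{definition}
The \emph{execution} of a network is the following slice. Its carrier is the set of points lying in exactly one carrier, and its state set is the product. Its edges are the composites along the paths that begin and end in this carrier, weights being multiplied. Its wager is the sum of the wagers plus
\begin{equation}\label{eq:meas}
\sum_{n\geq1}\frac1n\sum_{e_1\dots e_n} m\bigl(\omega(e_1)\cdots\omega(e_n)\bigr)\,\vol\{y\mid (e_1\dots e_n,y)\text{ is a cycle}\}.
\end{equation}
\end{definition}

The next statement combines associativity and the trefoil property \cite{Sei16a,Sei17}.

\begin{proposition}\label{prop:net}
Executing part of a network first does not change the result.
\end{proposition}

\begin{proof}
Cut each path into its maximal subpaths within the chosen part. This identifies the edges of the two results. It also identifies the circuits not contained in the part with the circuits of the reduced network, and the other circuits are counted in the wager of the part. The length of a circuit may change. However, since edges preserve the measure, its contribution to \eqref{eq:meas} is unchanged if we count only the rotations that begin outside the part and divide by their number. That count is the same on both sides.
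\end{proof}

\subsection{Projects and Behaviours}

\begin{definition}
A \emph{project} is a non-empty countable formal sum $a=\sum_i\alpha_iS_i$ of slices of the same carrier, with non-zero real coefficients and $\|a\|=\sum_i|\alpha_i|<\infty$. It is \emph{finite} if the sum is finite. Execution is extended bilinearly. If $b=\sum_j\beta_jT_j$ has the same carrier, and $w_{ij}$ is the wager of the execution of $S_i$ and $T_j$, we put
\[ |a,b|=\sum_{i,j}|\alpha_i\beta_j|\,w_{ij},\qquad \langle a,b\rangle=\sum_{i,j}\alpha_i\beta_jw_{ij}. \]
By convention $\langle a,b\rangle=\infty$ when $|a,b|=\infty$. The projects are \emph{orthogonal} if $\langle a,b\rangle\neq0,\infty$.
\end{definition}

\begin{remark}
This is the measure-preserving part of the model of \cite{Sei19}. There, a project has one wager and finitely many summands, each with a discrete probability space as dialect. A measure-preserving edge joins only states of equal mass, so each summand is a countable convex combination of slices. Conversely, one collects our positive terms, collects our negative terms, and adds up the wagers. These translations respect execution and orthogonality. Finite dialects correspond to finite projects.
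\end{remark}

A project of carrier $V\sqcup W$ is also read as a map $f:V\to W$, or as its transpose $f^*:W\to V$. We write $fa$ and $gf$ for execution along the shared carrier, and $\otimes$ for execution with disjoint carriers. The identity $\id$ exchanges two copies of a carrier, with weight $1$. By Proposition~\ref{prop:net},
\begin{equation}\label{eq:adj}
\langle fa,b\rangle=\langle f,a\otimes b\rangle=\langle a,f^*b\rangle,
\end{equation}
and likewise for $|\cdot,\cdot|$. We write $a\equiv b$ if $a$ and $b$ have the same values of $\langle\cdot,c\rangle$ and $|\cdot,c|$ for all $c$. Execution preserves this relation.

Let $\zero$ be the slice with no edge and wager $0$, on any carrier. A project $a$ is \emph{wager-free} if $\langle a,\zero\rangle=0$. We write $a^\circ$ for $a$ with its edges erased, again on any carrier, so that $\zero a=a^\circ$ when $\zero$ is read as a map. Put $N(a)=\|a\|+|a,\zero|$. Then $N(a\otimes b)\leq N(a)N(b)$, and tensor products of wager-free projects are wager-free. Moreover,
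\begin{equation}\label{eq:idle}
|e,b|\leq N(e)N(b)\ \text{ and }\ \langle e,b\rangle=0\qquad\text{if $e$ has no edge and $e,b$ are wager-free.}
\end{equation}

Write $E^\vee$ for the set of projects orthogonal to all of $E$. A \emph{conduct} is a set $\mathbf X=\mathbf X^{\vee\vee}$. We put $\mathbf X\otimes\mathbf Y=\{a\otimes b\mid a\in\mathbf X,\ b\in\mathbf Y\}^{\vee\vee}$ and $\mathbf X\multimap\mathbf Y=(\mathbf X\otimes\mathbf Y^\vee)^\vee$. Two elements of $\mathbf X$ are \emph{observationally equivalent} if they have the same pairing with every element of $\mathbf X^\vee$.

A conduct is a \emph{behaviour} if it and its orthogonal are closed under $a\mapsto a+\lambda\zero$ for $\lambda\in\mathbb R$. A behaviour is \emph{proper} if it and its orthogonal are non-empty, and then both consist of wager-free projects. The improper behaviours are the empty set and the set of all projects.

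A slice is \emph{symmetric} if its edges have weight $1$ and form a partial involution, and its wager is $0$ or $\infty$. Execution preserves symmetry, since paths are then deterministic and reversible, and circuits have weight $1$. A project is \emph{successful} if its coefficients are positive and its slices are symmetric with wager $0$. Dividing by $\|a\|$ gives a successful project in the sense of \cite{Sei19}. A conduct is \emph{true} if it contains a successful project. Two successful projects are never orthogonal.

\section{Thick Graphs and Change of Carrier}\label{sec:carrier}

From now on, except in Section~\ref{sec:imp}, carriers are finite unions of bounded intervals with rational ends. We show that control states make the size of a carrier irrelevant. The position of a point can be sent through a narrow channel in several rounds.

\begin{lemma}[Transmission]\label{lem:serial}
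Let $V$ be a non-empty carrier and $W$ a non-empty interval. There are successful projects $s:V\to W$ and $r:W\to V$, with $\|s\|=1\leq\|r\|$, such that neither has an edge with both ends in $V$, and
\[ rs\equiv\id+(\|r\|-1)\,\zero. \]
\end{lemma}

\begin{proof}
Choose $n$ with $4\,\vol(V)\leq n\,\vol(W)$, and an interval $C$ of length $\vol(V)/n$. By piecewise translations, identify $V$ with $C\times\{0,\dots,n-1\}$, and part of $W$ with $C\times\{\mathtt{start},\mathtt{ack},\mathtt{next},\mathtt{stop}\}$. We define two symmetric slices with states $\{*,0,\dots,n-1\}$. Their edges fix the coordinate in $C$, so we display only (position; state):
\[
\begin{array}{ll}
\text{sender }S&\text{receiver }R\\[2pt]
(j;*)\leftrightarrow(\mathtt{start};j)&(\mathtt{start};*)\leftrightarrow(\mathtt{ack};0)\\
(\mathtt{ack};j)\leftrightarrow(\mathtt{next};j-1)\quad(j\geq1)\qquad&(\mathtt{next};j)\leftrightarrow(\mathtt{ack};j+1)\quad(j\leq n-2)\\
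(\mathtt{ack};0)\leftrightarrow(\mathtt{stop};*)&(\mathtt{stop};j)\leftrightarrow(j;*)
\end{array}
\]
A path entering at position $j$ on the sender's side passes $\mathtt{start}$ only if both states are $*$. The sender then counts down from $j$ while the receiver counts up. The path leaves at position $j$ with both states equal to $*$ again. A path entering on the receiver's side passes $\mathtt{stop}$ only if both states are $*$, and it is the reverse of one of these paths. So $RS$ is the identity in the state $(*,*)$ and has no other edge.

A circuit could visit neither $\mathtt{start}$ nor $\mathtt{stop}$, so it would alternate between $\mathtt{ack}$ and $\mathtt{next}$. It would then cross all edges of $S$ in the same direction, and the sender's state would be strictly monotone. Hence there is no circuit. Take $s=S$ and $r=(n+1)^2R$.
\end{proof}

Let $J=U\sqcup U$, and let $\uu$ be the identity of $U$, seen as a project of carrier $J$. We use $J$ as a switch: $\uu$ lets a path through and $\zero$ blocks it.

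\begin{lemma}[Guard]\label{lem:guard}
For every non-empty carrier $V$ there is a successful project $g_V:J\sqcup V\to V$ such that
\[ g_V(\uu\otimes\id)\equiv\id+(\|g_V\|-1)\,\zero,\qquad g_V(\zero\otimes\id)\equiv\|g_V\|\,\zero. \]
\end{lemma}

\begin{proof}
Let $\mathrm{ev}:J\sqcup U\to U$ join the input $U$ to the first half of $J$, and the second half of $J$ to the output. Then $\mathrm{ev}(\uu\otimes\id)=\id$ and $\mathrm{ev}(\zero\otimes\id)=\zero$. Take $g_V=r\,\mathrm{ev}\,(\id_J\otimes s)$, with $r,s$ given by Lemma~\ref{lem:serial} for $W=U$. No circuit arises, because each edge of $\mathrm{ev}$ has an end in $J$.
\end{proof}

\section{Fans and Types}\label{sec:fans}

\subsection{Definitions and Properties}

An infinite sum must be damped before it fits in a probability space. Damping is harmless when each test interacts with a single summand, so we record this property. We also keep track of the families with which no test interacts. In a proper behaviour these are determined by the tests, but for $\top$ they must be specified.

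\begin{definition}
A \emph{fan} $x$ is a non-empty countable family of projects $x_i$ of the same carrier, its \emph{branches}, together with \emph{gauges} $\gamma_i>0$ such that $\sum_i\gamma_i\|x_i\|<\infty$, and a \emph{flag} $\epsilon(x)\in\{0,1\}$. It is \emph{total} if $\epsilon(x)=1$, and \emph{null} otherwise. Its \emph{sum} is the project $\bar x=\sum_i\gamma_ix_i$.

Fans are executed branch by branch, gauges and flags being multiplied. We put $x\perp y$ if $|\bar x,\bar y|<\infty$ and the number of pairs $(i,j)$ with $\langle x_i,y_j\rangle\neq0$ is exactly $\epsilon(x)\epsilon(y)$.
\end{definition}

A project is regarded as a total fan with one branch, of gauge $1$. On projects, $\perp$ is the usual orthogonality. Let $\nil$ be the null fan whose only branch is $\zero$. Thus $x\perp\nil$ means that the branches of $x$ are wager-free and $N(\bar x)<\infty$.

\begin{definition}
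A \emph{type} is a set of fans $A=A^{\perp\perp}$ with $\nil\in A\cap A^\perp$. A \emph{probe} of $A$ is a branch of a fan of $A^\perp$. A probe $t$ \emph{sees} a branch $x_i$ of $x\in A$ if $\langle x_i,t\rangle\neq0$. It sees at most one, and we put $x(t)=\sum_i\langle x_i,t\rangle$. Two total fans $x,y\in A$ are \emph{observationally equivalent}, written $x\cong y$, if $x(t)=y(t)$ for every probe $t$.
\end{definition}

Gauges play no part in $x(t)$. For types $A,B$ we put
\[ A\otimes B=\{x\otimes y\mid x\in A,\ y\in B\}^{\perp\perp},\qquad A\multimap B=(A\otimes B^\perp)^\perp. \]
These are types. By \eqref{eq:adj}, the statements $fx\perp y$, $f\perp x\otimes y$ and $x\perp f^*y$ are equivalent. Hence $f\in A\multimap B$ if and only if $fA\subset B$. For the same reason, $A$ may be replaced by any set $E$ with $A=E^{\perp\perp}$, both in this criterion and in the definition of $\otimes$.

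\begin{lemma}[Regrouping]\label{lem:regroup}
Let $A$ be a type and $x\in A$.
\begin{enumerate}
\item $A$ contains every null fan $e\perp\nil$ that has no edge.
\item Let $y$ be a fan with the same flag as $x$, and $h$ a finite-to-one map from the indices of $x$ to those of $y$. Suppose that $\gamma^y_{h(i)}=O(\gamma^x_i)$ and
\[ y_j\equiv e_j+\sum_{h(i)=j}x_i, \]
where each $e_j$ is absent, or is wager-free and has no edge, and $\sum_j\gamma^y_jN(e_j)<\infty$. Then $y\in A$. A probe sees $y_j$ exactly when it sees some $x_i$ with $h(i)=j$, and the value is the same. We call $y$ a \emph{regrouping} of $x$.
\item We remain in $A$ if we multiply the branches of $x$ by numbers in $[\frac12,1]$, or adjoin to $x$ the branches of a null fan of $A$. If $x$ is total, $A$ contains every project $\sum_iu_ix_i$ with $0\neq u_i=O(\gamma_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t\in A^\perp$, so that $t\perp\nil$. By \eqref{eq:idle}, the terms without edges converge absolutely against $\bar t$ and contribute $0$. Adjoined null branches also converge absolutely and contribute $0$. What remains is bounded by a constant times $|\bar x,\bar t|$. It contains exactly $\epsilon(x)\epsilon(t)\leq1$ non-zero terms, so no cancellation can occur.
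\end{proof}

Equivalence can itself be expressed by orthogonality. A \emph{mixture} of two total fans $x,y$ is a project $\sum_iu_ix_i+\sum_jv_jy_j$ with $0\neq u_i=O(\gamma^x_i)$, $0\neq v_j=O(\gamma^y_j)$, and $u_i+v_j\neq0$ for all $i,j$.

\begin{lemma}\label{lem:mix}
Let $t$ be a fan orthogonal to the total fans $x$ and $y$. Then $t$ is orthogonal to all their mixtures if and only if $x(t_k)=y(t_k)$ for every branch $t_k$.
\end{lemma}

\begin{proof}
Absolute convergence is automatic, and both conditions hold if $t$ is null. Otherwise let $\langle x_i,t_k\rangle=c$ and $\langle y_j,t_l\rangle=c'$ be the two non-zero pairings. If $k\neq l$, every mixture interacts with two branches of $t$, and both conditions fail. If $k=l$, a mixture has pairing $u_ic+v_jc'$ with $t_k$, and $0$ with the other branches. This is non-zero when $c=c'$. When $c\neq c'$, it vanishes for $u_i=c'$ and $v_j=-c$. These two values extend to a mixture, since each remaining coefficient has only countably many values to avoid.
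\end{proof}

\begin{corollary}\label{cor:gen}
Two total fans of a type $E^\perp$ are equivalent as soon as they agree on the branches of the fans in $E$.
\end{corollary}

\begin{proof}
Their mixtures lie in $E^\perp$, so they are orthogonal to all of $E^{\perp\perp}$. Apply the lemma again.
\end{proof}

We now check that types are essentially behaviours. Let $A^\flat$ be the set of projects that belong to $A$, and put $\beh(A)=(A^\flat)^{\vee\vee}$. Let $\top$ be the type $\{\nil\}^\perp$.

\begin{proposition}\label{prop:beh}
\leavevmode
\begin{enumerate}
\item If $x\in A$ is total, then $\bar x\in\beh(A)$.
\item $\beh(A)$ is a behaviour, $\beh(A^\perp)=\beh(A)^\vee$ and $\beh(A\otimes B)=\beh(A)\otimes\beh(B)$.
\item Every behaviour is $\beh(A)$ for some type $A$. If the behaviour is proper, then $A$ is unique, $\beh(A)=A^\flat$, and on projects $\cong$ is the usual observational equivalence.
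\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) follows from Lemma~\ref{lem:regroup}(3). We claim that
\begin{equation}\label{eq:flat}
(A^\flat)^\perp=A^\perp\qquad\text{if $A$ contains a total fan.}
\end{equation}
Let $t\in(A^\flat)^\perp$, and let $x\in A$ be total. Then $t$ is orthogonal to $\sum_iu_i\gamma_ix_i$ for every bounded sequence $u$ of non-zero reals. In particular $|\bar x,\bar t|<\infty$. Consider the matrix $M_{ij}=\gamma_i\langle x_i,t_j\rangle$. For independent uniform $u_i\in\,]0,1[$, almost surely every non-zero column has $\sum_iu_iM_{ij}\neq0$. So there are exactly $\epsilon(t)$ non-zero columns. If such a column had two non-zero entries, some $u$ would cancel it. Hence $x\perp t$. If $e\in A$ is null, apply this to $x$ and to $x$ with the branches of $e$ adjoined. It follows that $e\perp t$, which proves \eqref{eq:flat}.

If both $A$ and $A^\perp$ contain total fans, \eqref{eq:flat} shows that $A^\flat$ and $(A^\perp)^\flat$ are the orthogonals of each other. They form proper behaviours by Lemma~\ref{lem:regroup}(2). If $A$ contains no total fan, then $A^\perp$ contains the projects $\zero$ and $\zero-\zero$. No project is orthogonal to the latter, so $\beh(A)$ is empty and $\beh(A^\perp)$ is everything. If $A$ and $B$ contain total fans, \eqref{eq:flat} shows that $A\otimes B$ is generated by the tensors of elements of $A^\flat$ and $B^\flat$. If one of them contains none, then neither does $A\otimes B$. This gives (2).

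For (3), the improper behaviours come from $\top$ and $\top^\perp$. For a proper behaviour $\mathbf X$, take $A=(\mathbf X\cup\{\nil\})^{\perp\perp}$. As $\mathbf X$ and $\mathbf X^\vee$ are wager-free, $A$ is a type and $(A^\perp)^\flat=\mathbf X^\vee$. Hence $A^\flat=\mathbf X$. Uniqueness follows from \eqref{eq:flat}. The last assertion follows from \eqref{eq:flat} for $A^\perp$ and Corollary~\ref{cor:gen}.
\end{proof}

\subsection{Multiplicatives and Additives}

Let $\mathbb T$ have as objects the types with non-empty carrier. Its morphisms $A\to B$ are the total fans of $A\multimap B$, modulo $\cong$. By Corollary~\ref{cor:gen}, if $A=E^{\perp\perp}$, two such fans $f,f'$ are equivalent as soon as
\begin{equation}\label{eq:point}
f(a\otimes t)=f'(a\otimes t)\quad\text{for all branches $a$ of total fans of $E$ and all probes $t$ of $B$.}
\end{equation}
We call a fan, or an operation on fans, \emph{uniform} if it depends on the types involved only through their carriers.

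\begin{theorem}\label{thm:mall}
$\mathbb T$ is a $*$-autonomous category with finite products. Every object $A$ is isomorphic to an object $\sigma A$ of carrier $U$. The structure and these isomorphisms are uniform.
\end{theorem}

\begin{proof}
A total $f\in A\multimap B$ preserves $\cong$, because $(fx)(t)=\sum_lx(f_l^*t)$ and each $f_l^*t$ is a probe of $A$. Composing or tensoring with a fixed total fan is itself the application of a total fan. So $\cong$ is a congruence. Associativity, symmetry, transposition and the identity $(A\otimes B\multimap C^\perp)=(A\multimap(B\otimes C)^\perp)$ are renamings of carriers.

\emph{Unit.} Let $I=\{\uu,\nil\}^{\perp\perp}$. For $x\in A$, Lemma~\ref{lem:guard} shows that $g_V(\uu\otimes x)$ is a regrouping of $x$, and that $g_V(\nil\otimes x)$ is null and has no edge. So $g_V$ is a morphism $I\otimes A\to A$, and it is a left inverse of $\uu\otimes\id$. The other composite sends $\uu\otimes x_i$ to itself plus a multiple of $\uu\otimes x_i^\circ$. The latter is a branch of a null fan of $I\otimes A$, so this composite is the identity by \eqref{eq:point}. Naturality and the triangle law hold for the maps $\uu\otimes\id$, hence for their inverses. Morphisms $I\to A$ correspond, by evaluation at $\uu$, to classes of total fans of $A$.

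\emph{Products.} Let $p_1=\id\otimes\zero$ and $p_2=\zero\otimes\id$ be the two projections from a disjoint union of carriers. Put
\[ A\with B=\{x\mid p_1x\in A,\ p_2x\in B\}=(p_1^*A^\perp\cup p_2^*B^\perp)^\perp. \]
This is a type, and on proper behaviours it is the usual $\with$. For $f:C\to A$ and $f':C\to B$, let $\langle f,f'\rangle$ be the total fan formed by the branches of $p_1^*f$ and those of $p_2^*f'$. Then $p_1\langle f,f'\rangle$ is $f$ with the branches of $f'^\circ$ adjoined. This is equivalent to $f$ by Lemma~\ref{lem:regroup}, and the same holds for $p_2$. Uniqueness follows from Corollary~\ref{cor:gen}. The type $\top$ is terminal: the project $\zero$ is a morphism $C\to\top$, and it is the only one by the same corollary.

\emph{Change of carrier.} Take $r,s$ from Lemma~\ref{lem:serial} with $W=U$, and put $\sigma A=(r^*A^\perp\cup\{\nil\})^\perp$. For $x\in A$, the fan $rsx$ is a regrouping of $x$. Also $sx\perp\nil$, because $s$ forms no circuit with $x$. So $s:A\to\sigma A$ and $r:\sigma A\to A$ are morphisms, and $rs\cong\id$. For a branch $a$ of a fan of $\sigma A$ and a probe $t$ of $A$, we have $\langle sra,r^*t\rangle=\langle ra,t\rangle=\langle a,r^*t\rangle$ by \eqref{eq:idle}. Hence $sr\cong\id$ by Corollary~\ref{cor:gen}.
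\end{proof}

\section{Construction of an Exponential Connective}\label{sec:exp}

\subsection{A Construction of Exponentials}

Let $V$ be a carrier and $V^k$ the disjoint union of $k$ copies of it. Apply Lemma~\ref{lem:serial} to $J\sqcup V^k$ and the interval $[2^{-k-1},2^{-k}[$. This gives maps $s_k:J\sqcup V^k\to U$ and $r_k:U\to J\sqcup V^k$. Put $\iota_k=s_k(\uu\otimes\id):V^k\to U$. The intervals are pairwise disjoint, so
\begin{equation}\label{eq:channels}
r_k\iota_k\equiv\uu\otimes\id+(\|r_k\|-1)\,\zero,\qquad r_k\iota_l\equiv\|r_k\|\,\zero\ \ (l\neq k),\qquad r_k\zero\equiv\|r_k\|\,\zero.
\end{equation}
Applying $\iota_k$ creates no circuit, so it preserves $N$ and wager-freeness.

Let $x$ be a fan and $\mu$ a multiset of $k=|\mu|$ of its indices. We write $x^\mu$ for the sum of the projects $x_{i_1}\otimes\dots\otimes x_{i_k}$ over the distinct words $i_1\dots i_k$ of content $\mu$, and $\gamma^\mu$ for $\gamma_{i_1}\cdots\gamma_{i_k}$.

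\begin{definition}
For a total fan $x$, the total fan ${!}x$ has a branch $\iota_{|\mu|}x^\mu$, of gauge $\gamma^\mu/|\mu|!$, for each finite multiset $\mu$. Thus
\[ \overline{{!}x}=\sum_{k\geq0}\frac1{k!}\,\iota_k\,\bar x^{\otimes k}. \]
For a type $A$, we let ${!}A$ be the bi-orthogonal of the set formed by $\nil$, the fans ${!}x$ for total $x\in A$, and the mixtures of ${!}x$ and ${!}y$ for $x\cong y$ in $A$.
\end{definition}

We have $N(\overline{{!}x})\leq\exp N(\bar x)$, so ${!}A$ is a type of carrier $U$. By Lemma~\ref{lem:mix}, $x\cong y$ implies ${!}x\cong{!}y$. We need a refinement of this. Suppose that the branches of two equivalent fans carry labels. We say that the fans \emph{match} if every probe that sees them sees branches with the same label.

\begin{lemma}\label{lem:match}
Let $x\cong y$ in $A$.
\begin{enumerate}
\item If $f\in A\multimap B$ is total, then $fx$ and $fy$ match when labelled by the branches of $f$.
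\item If $x,y$ match and $x',y'$ match, so do $x\otimes x'$ and $y\otimes y'$, labelled by pairs of labels.
\item If $x,y$ match, so do ${!}x$ and ${!}y$, labelled by multisets of labels. In particular, ${!}x$ and ${!}y$ always match when labelled by the degree $|\mu|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply each branch labelled $\ell$ by a number $\lambda_\ell\in[\frac12,1]$. Matching fans remain equivalent. Rescale $f$ in this way for (1), and the given fans for (2) and (3), with independent parameters for the two factors in (2). The resulting fans are equivalent for every choice of parameters. Each of their branches has been multiplied by a monomial determined by its label, and different labels give different monomials. So a probe must see the same label on both sides.
\end{proof}

\begin{lemma}\label{lem:univ}
\leavevmode
\begin{enumerate}
\item Let $F$ be a total fan with $F\nil\in B$ and $F({!}x)\in B$ for all total $x\in A$. Suppose that whenever $x\cong y$, the fans $F({!}x)$ and $F({!}y)$ are equivalent and match when labelled by the branches of $F$. Then $F\in{!}A\multimap B$.
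\item Two morphisms $F,F':{!}A\to B$ are equal if $F({!}x)\cong F'({!}x)$ for all total $x\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t\in B^\perp$. Then $F^*t$ is orthogonal to $\nil$ and to each ${!}x$. Matching says that ${!}x$ and ${!}y$ agree on each branch $F_l^*t_j$. By Lemma~\ref{lem:mix}, $F^*t$ is orthogonal to their mixtures too, so $F^*t\in({!}A)^\perp$.

(2) Multiply the branches $x_i$ by numbers $\lambda_i\in[\frac12,1]$. This multiplies $({!}x)_\mu$ by $\lambda^\mu$. As in Lemma~\ref{lem:match}, it follows that $F(({!}x)_\mu\otimes t)=F'(({!}x)_\mu\otimes t)$ for each $\mu$ and each probe $t$ of $B$. The equality extends to mixtures by linearity, and \eqref{eq:point} applies.
\end{proof}

All the exponential rules come from one construction. Let $A$ and $B$ be types of carriers $V$ and $W$. A \emph{series} $G$ is a countable family of wager-free projects $G_\beta:V^{k(\beta)}\to W$, with gauges $\gamma_\beta$ such that $\sum_\beta\gamma_\beta N(G_\beta)<\infty$. For total $x\in A$, let $G[x]$ be the total fan with branches $G_\beta x^\mu$, for $|\mu|=k(\beta)$. This branch has gauge $\gamma_\beta\gamma^\mu/|\mu|!$ and label $\beta$. Let $\widetilde G$ be the total fan with branches
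\[ \widetilde G_\beta=g_W\,(\id_J\otimes G_\beta)\,r_{k(\beta)},\qquad\text{of gauge }\gamma_\beta/\|r_{k(\beta)}\|. \]

\begin{lemma}\label{lem:series}
Suppose that $G[x]\in B$ for all total $x\in A$, and that $G[x]$ and $G[y]$ are equivalent and match whenever $x\cong y$. Then $\widetilde G\in{!}A\multimap B$ and $\widetilde G({!}x)\cong G[x]$.
\end{lemma}

\begin{proof}
Put $k=k(\beta)$ and $c=\|g_W\|$. By \eqref{eq:channels} and Lemma~\ref{lem:guard},
\begin{align*}
\widetilde G_\beta({!}x)_\mu&\equiv G_\beta x^\mu+(c-1)(G_\beta x^\mu)^\circ+c(\|r_k\|-1)(G_\beta\otimes x^\mu)^\circ&&\text{if }|\mu|=k,\\
\widetilde G_\beta({!}x)_\mu&\equiv c\,\|r_k\|\,(G_\beta\otimes x^\mu)^\circ&&\text{if }|\mu|\neq k,\\
\widetilde G_\beta\zero&\equiv c\,\|r_k\|\,G_\beta^\circ.
\end{align*}
The erased terms are wager-free; for $(G_\beta x^\mu)^\circ$ this holds because $G[x]\in B$. In the first two lines, the sum of their values of $N$, weighted by the gauges, is at most
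\[ c\,N(\overline{G[x]})+c\,\exp(N(\bar x))\sum_\beta\gamma_\beta N(G_\beta)<\infty. \]
So $\widetilde G({!}x)$ is a regrouping of $G[x]$ that respects labels. By the third line and Lemma~\ref{lem:regroup}(1), $\widetilde G\nil\in B$. We conclude by Lemma~\ref{lem:univ}(1).
\end{proof}

\begin{proposition}\label{prop:maps}
There are uniform morphisms
\[ \der:{!}A\to A,\quad \wk:{!}A\to I,\quad \ctr:{!}A\to{!}A\otimes{!}A,\quad \dig:{!}A\to{!}{!}A,\quad \mon:{!}A\otimes{!}B\to{!}(A\otimes B), \]
and a uniform operation taking $f:A\to B$ to $\PP f:{!}A\to{!}B$. For total $x\in A$ and $y\in B$, they satisfy
\begin{gather*}
\der({!}x)\cong x,\qquad \wk({!}x)\cong\uu,\qquad \ctr({!}x)\cong{!}x\otimes{!}x,\qquad \dig({!}x)\cong{!}{!}x,\\
\PP f({!}x)\cong{!}(fx),\qquad \mon({!}x\otimes{!}y)\cong{!}(x\otimes y).
\end{gather*}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:series} to the following series.
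\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
&\beta&k(\beta)&G_\beta&\gamma_\beta\\\hline
\der&*&1&\id&1\\
\wk&*&0&\uu&1\\
\ctr&(k,l)&k+l&\iota_k\otimes\iota_l&1/(k!\,l!)\\
\dig&[k_1,\dots,k_n]&\sum_jk_j&\sum\iota_n(\iota_{k_1}\otimes\dots\otimes\iota_{k_n})&1/(n!\,k_1!\cdots k_n!)\\
\PP f&\nu&|\nu|&\iota_{|\nu|}f^\nu&\gamma_f^\nu/|\nu|!
\end{array}
\]
For $\dig$, the index is a finite multiset of natural numbers, and the sum is over its distinct orderings. For $\PP f$, the index is a finite multiset of indices of $f$. In the last three rows, $\sum_\beta\gamma_\beta N(G_\beta)$ is at most $e^2$, $e^e$ and $\exp N(\bar f)$ respectively.

For $\der$ and $\wk$, the fan $G[x]$ is $x$ and $\uu$ respectively. In the other cases we expand $x^\mu$ into words. The branch $G_\beta x^\mu$ is then a finite sum of the following branches:
\begin{itemize}
\item for $\ctr$, the branches $(\mu',\mu'')$ of ${!}x\otimes{!}x$ with $\mu'+\mu''=\mu$ and $(|\mu'|,|\mu''|)=\beta$;
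\item for $\dig$, the branches $[\mu_1,\dots,\mu_n]$ of ${!}{!}x$ with $\sum_j\mu_j=\mu$ and $[|\mu_1|,\dots,|\mu_n|]=\beta$;
\item for $\PP f$, the branches of ${!}(fx)$ indexed by the multisets of pairs whose two projections are $\nu$ and $\mu$.
\end{itemize}
In each case the gauge of $G_\beta x^\mu$ is that of any of its summands, divided by $|\mu|!$. So $G[x]$ is a regrouping of the stated fan. If $x\cong y$, the required matching follows from Lemma~\ref{lem:match}. Use (3) and then (2) for $\ctr$, use (3) twice for $\dig$, and use (1) and then (3) for $\PP f$.

To obtain $\mon$, we make $\PP$ internal. Let $H_k$ be the project that sends a map $h$ between $k$-fold carriers to $g_U(\id_J\otimes\iota_kh)r_k$. Its network has no circuit, since $r_k$ has no edge within $J$ and $g_U$ has none within its input $U$. So $H_k$ is successful. Take the series $G_k=H_k$, of degree $k$ and gauge $2^{-k}/\|r_k\|$.

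For total $f\in B\multimap C$, the fan $G[f]$ has the same branches as $\PP f$ and smaller gauges. It therefore lies in ${!}B\multimap{!}C$. If $f\cong f'$, then $\PP(\lambda f)\cong\PP(\lambda f')$ for all $\lambda\in[\frac12,1]$, by Lemma~\ref{lem:univ}(2). The branches of degree $k$ are multiplied by $\lambda^k$, so $G[f]$ and $G[f']$ match. Lemma~\ref{lem:series} now gives
\[ \app:{!}(B\multimap C)\to({!}B\multimap{!}C),\qquad \app({!}f)\cong\PP f. \]
Compose $\app$ with $\PP$ of the canonical map $A\to(B\multimap A\otimes B)$, and uncurry. This is $\mon$.
\end{proof}

We recall the definition of a \emph{linear category} \cite{Bie95}. It is a symmetric monoidal closed category with a symmetric monoidal comonad ${!}$ and monoidal natural transformations $\wk$ and $\ctr$. These must make each ${!}A$ a commutative comonoid, and must be morphisms of coalgebras. Finally, every morphism of free coalgebras must be a morphism of comonoids.

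\begin{theorem}\label{thm:linear}
With $\PP$ as the action of ${!}$ on morphisms, and with the unit map $I\to{!}I$ sending $\uu$ to ${!}\uu$, the category $\mathbb T$ is a linear category.
\end{theorem}

\begin{proof}
The operation $\PP$ respects $\cong$ by Lemma~\ref{lem:univ}(2). Each axiom except the last is an equality between two morphisms whose source is a tensor product of objects ${!}A$ and $I$. By currying and Lemma~\ref{lem:univ}(2), it suffices to evaluate both sides on tensors of fans ${!}x$ and $\uu$. We do so with Proposition~\ref{prop:maps}, using that ${!}$ and all morphisms preserve $\cong$.

The two sides then take the following common values.
\begin{itemize}
\item Functoriality gives ${!}x$ and ${!}(f'fx)$.
\item Naturality of $\der$, $\dig$, $\wk$, $\ctr$ and $\mon$ gives $fx$, ${!}{!}(fx)$, $\uu$, ${!}(fx)\otimes{!}(fx)$ and ${!}(fx\otimes f'y)$.
\item The comonad laws give ${!}x$ and ${!}{!}{!}x$.
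\item Associativity, symmetry and the unit laws of $\mon$ give ${!}(x\otimes y\otimes z)$, ${!}(y\otimes x)$ and ${!}x$.
\item Monoidality of $\der$, $\dig$, $\wk$ and $\ctr$ gives $z$, ${!}{!}z$, $\uu$ and ${!}z\otimes{!}z$, where $z$ is $x\otimes y$ or $\uu$.
\item The comonoid laws give ${!}x$, ${!}x\otimes{!}x$ and ${!}x\otimes{!}x\otimes{!}x$.
\item The coalgebra laws for $\wk$ and $\ctr$ give ${!}\uu$ and ${!}({!}x\otimes{!}x)$.
\end{itemize}
For the last axiom, a coalgebra morphism $h:{!}A\to{!}B$ equals $\PP(\der\,h)\,\dig$. It therefore sends each ${!}x$ to some ${!}y$, up to $\cong$, and so it commutes with $\wk$ and $\ctr$.
\end{proof}

In a linear category with finite products, ${!}(A\with B)$ is isomorphic to ${!}A\otimes{!}B$, and ${!}\top$ to $I$ \cite{Bie95}. For the exponential of \cite{Sei19}, one direction of the first isomorphism is left open there.

\subsection{Impossibility Results}\label{sec:imp}

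We first show that infinite dialects cannot be avoided. The reason is a gap in growth rates. Dereliction and contraction would produce $k$ copies of any project with $O(C^k)$ states, for a fixed $C$. But $k$ copies of a project with $n$ states may need $n^k$ states.

\begin{theorem}\label{thm:finite}
Restrict the model to finite projects. There is no map $\mathbf X\mapsto{!}\mathbf X$, from behaviours of carrier $U$ to conducts of a fixed carrier of any measure, together with successful projects $d$ and $c$, such that for all $\mathbf X$:
\begin{enumerate}
\item if $\mathbf X$ is true, then ${!}\mathbf X$ is true;
\item $d\in{!}\mathbf X\multimap\mathbf X$;
\item $c\in{!}\mathbf X\multimap{!}\mathbf X\otimes{!}\mathbf X$.
\end{enumerate}
If $m$ has no zero, this remains so when $d,c$ are arbitrary finite projects and (1) only asks that ${!}\mathbf X$ be non-empty.
\end{theorem}

\begin{proof}
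Write $\#a$ for the total number of states of the slices of $a$. It is multiplicative under execution. Choose $n>\#d\cdot\#c$, and cut $U$ into intervals $C_0,\dots,C_n$ of equal length. Let $a_i$ be the one-state symmetric slice of wager $0$ that exchanges $C_0$ and $C_i$ by translation. Put
\[ a=\frac1n\sum_{i=1}^na_i,\qquad \mathbf X=\{a+\lambda\zero\mid\lambda\in\mathbb R\}^{\vee\vee}. \]
This is a true behaviour, so (1) provides some $b\in{!}\mathbf X$. Applying $c$ to it $k-1$ times, and then $d$ to each factor, gives a project $z\in\mathbf X^{\otimes k}$ with
\[ \#z\leq\#b\,(\#d\cdot\#c)^k. \]
In the successful case, the slices of $z$ are symmetric. We show that $\#z\geq n^k$, which is a contradiction for large $k$.

\emph{Tests.} Call \emph{cells} the sets $C_l^j$, where $j\in\mathbb Z/k$ indicates the copy of $U$. By \eqref{eq:adj}, a project lies in $(\mathbf X^{\otimes k})^\vee$ exactly when it is orthogonal to every $\bigotimes_j(a+\lambda_j\zero)$. Each slice of such a tensor is a subgraph of some $a_h=a_{h_1}\otimes\dots\otimes a_{h_k}$, with $h\in\{1,\dots,n\}^k$.

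For a word $i$, let $t_i$ translate each $C^j_{i_j}$ onto $C_0^{j+1}$, with weight $\omega_0$ for one value of $j$ and weight $1$ for the others. Among those slices, only $a_i$ forms circuits with $t_i$, and their contribution is $m(\omega_0)\vol(C_0)$. So $t_i\in(\mathbf X^{\otimes k})^\vee$. The same holds for $t_i+\lambda t$, whenever $t$ has wager $0$ and forms no circuit with any $a_h$. Taking $t=\zero$ shows that $z$ is wager-free.

\emph{An automaton.} Form a finite directed graph on the states of $z$. Draw a transition $p\to q$ labelled by the pair of cells $(P,Q)$ if some edge of $z$ sends a non-null part of $P\times\{p\}$ into $Q\times\{q\}$. We claim that for each strongly connected component there is a word $h$ such that $a_h$ maps $P$ to $Q$ for every label $(P,Q)$ inside the component.

We may assume that the component has a transition. Take a closed walk through all its transitions, with labels $(P_l,Q_l)$ for $l\in\mathbb Z/L$. Choose sets $S_l\subset P_l$ of a common positive measure, which the corresponding edges of $z$ map onto sets $T_l\subset Q_l$. Choose measure-preserving bijections $\psi_l:T_l\to S_{l+1}$ so that the composite around the walk is the identity. Let $t$ have states $\mathbb Z/L$, wager $0$, and infinitely many parallel copies of each edge $(y,l)\mapsto(\psi_l(y),l+1)$, all of weight $1$.

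Then $t$ forms, with a slice of $z$, a set of circuits of infinite volume and of constant weight $\omega$. We have $m(\omega)>0$, either because $\omega=1$ or because $m$ has no zero. So $|z,t|=\infty$, and $z$ is not orthogonal to $t_i+t$. Therefore $t$ forms a circuit with some $a_h$. This circuit passes through every state of $t$, and in state $l$ it forces $a_h$ to map $P_l$ to $Q_l$. This proves the claim.

\emph{Counting.} Fix such a word for each component, and let $i$ be any word. Since $z$ is wager-free and $\langle z,t_i\rangle\neq0$, some slice of $z$ forms a non-null set of circuits with $t_i$. Almost every one of them follows transitions inside a single component, with word $h$ say. When such a circuit arrives at $C_0^j$ by an edge of $t_i$, it is sent by $z$ to $C^j_{h_j}$. It can continue only if $h_j=i_j$. It visits every $j$, so $h=i$. Hence there are at least $n^k$ components, and $\#z\geq n^k$.
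\end{proof}

With countable sums, conditions (1)--(3) do hold. Put ${!}\mathbf X=\beh({!}A)$, where $A$ is the type associated with $\mathbf X$ in the proof of Proposition~\ref{prop:beh}(3), and take $d=\overline{\der}$ and $c=\overline{\ctr}$. If $a\in\mathbf X$ is successful, so is $\overline{{!}a}$.

The next result explains why the equations of Proposition~\ref{prop:maps} are stated for fans. They cannot hold for projects with symmetric slices, even on the multiples of $\uu$.

\begin{proposition}\label{prop:gauge}
Suppose that $m$ is non-decreasing. Let $\mathbf C$ be a conduct and $\mathbf I=\beh(I)$. Let $b\in\mathbf C$, $d\in\mathbf C\multimap\mathbf I$ and $c\in\mathbf C\multimap\mathbf C\otimes\mathbf C$ be projects with symmetric slices. If $db$ and $cb$ are observationally equivalent to $\lambda\uu$ and $b\otimes b$, then $|\lambda|\leq\|d\|\,\|c\|$.
\end{proposition}

\begin{proof}
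As above we obtain $z\in\mathbf I^{\otimes k}$, equivalent to $\lambda^k\uu^{\otimes k}$, with $\|z\|\leq\|b\|\,\|d\|^k\|c\|^{k-1}$. Let $t$ send the second half of each copy of $J$ to the first half of the next one, cyclically. Give one of these edges weight $\omega_0$ and the others weight $1$. Then $t\in(\mathbf I^{\otimes k})^\vee$ and $\langle z,t\rangle=\lambda^km(\omega_0)$.

Since $|z,t|<\infty$, each slice of $z$ has wager $0$, and almost all its circuits with $t$ use the edge of weight $\omega_0$. Paths are deterministic, so these circuits have total volume at most $1$. Their weights are at most $\omega_0$. Hence $|\lambda|^k\leq\|z\|$, and we let $k$ tend to infinity.
\end{proof}

\section{Soundness for Behaviours}\label{sec:sound}

\subsection{Sequent Calculus}

We use Girard's one-sided sequent calculus for second-order linear logic \cite{Gir87}, with no restriction on formulas or contexts. Formulas are given by
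\[ A::=X\mid X^\perp\mid 1\mid\bot\mid\top\mid 0\mid A\otimes A\mid A\parr A\mid A\with A\mid A\oplus A\mid{!}A\mid{?}A\mid\forall X.A\mid\exists X.A. \]
The exponential rules are
\[ \frac{\vdash{?}\Gamma,A}{\vdash{?}\Gamma,{!}A}\qquad\frac{\vdash\Gamma,A}{\vdash\Gamma,{?}A}\qquad\frac{\vdash\Gamma}{\vdash\Gamma,{?}A}\qquad\frac{\vdash\Gamma,{?}A,{?}A}{\vdash\Gamma,{?}A}. \]
The empty sequent is not provable, so all sequents below are non-empty. We use the following standard result.

\begin{theorem}[\cite{See89,Bie95}; see also \cite{HS03,Mel09}]\label{thm:cat}
In a $*$-autonomous linear category with finite products, the standard interpretation of the propositional rules validates every propositional step of cut-elimination, the premises being arbitrary morphisms.
\end{theorem}

\subsection{Interpretation of Proofs}

A \emph{valuation} $\rho$ assigns to each variable a type of carrier $U$. By Proposition~\ref{prop:beh}, any behaviour of carrier $U$ can be assigned in this way. Every formula denotes a type of carrier $U$:
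\begin{gather*}
\sem X_\rho=\rho(X),\qquad \sem 1_\rho=\sigma I,\qquad \sem\top_\rho=\top,\qquad \sem{{!}A}_\rho={!}\sem A_\rho,\\
\sem{A\otimes B}_\rho=\sigma(\sem A_\rho\otimes\sem B_\rho),\qquad \sem{A\with B}_\rho=\sigma(\sem A_\rho\with\sem B_\rho),\\
\sem{\forall X.A}_\rho=\bigcap_T\sem A_{\rho[X:=T]}.
\end{gather*}
Here $T$ ranges over all types of carrier $U$, and an intersection of types is a type. The remaining connectives are defined by $\sem{A^\perp}_\rho=\sem A_\rho^\perp$. By induction,
\begin{equation}\label{eq:subst}
\sem{A[B/X]}_\rho=\sem A_{\rho[X:=\sem B_\rho]}.
\end{equation}
A sequent $\Gamma=A_1,\dots,A_n$ denotes the type $\sem\Gamma_\rho=(\sem{A_1}_\rho^\perp\otimes\dots\otimes\sem{A_n}_\rho^\perp)^\perp$, on $n$ copies of $U$.

We define a total fan $\sem\pi$ by induction on the proof $\pi$. The propositional rules receive their standard interpretation in $\mathbb T$, using the isomorphisms $s,r$ between a type and its image under $\sigma$. In particular, an axiom is $\id$ and a cut is an execution. The rule for $\with$ is the pairing, and the rules for ${?}$ use the transposes of $\der$, $\wk$ and $\ctr$. The promotion of $f$ is $\PP f\circ\mon\circ(\dig\otimes\dots\otimes\dig)$, with $\mon$ iterated, or ${!}f$ if the context is empty. The two quantifier rules leave the fan unchanged.

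All these operations are uniform, and all formulas have the same carrier. So $\sem\pi$ depends neither on the valuation nor on the formulas that occur in $\pi$.

\begin{theorem}\label{thm:main}
Let $\pi$ be a proof of $\vdash\Gamma$ in second-order linear logic, and let $\rho$ be a valuation.
\begin{enumerate}
\item The fan $\sem\pi$ belongs to $\sem\Gamma_\rho$. Its sum is a successful project, with discrete dialect, in the behaviour $\beh(\sem\Gamma_\rho)$. Each of its slices consists of finitely many translations between rational intervals.
\item If $\pi$ reduces to $\pi'$ by any step of cut-elimination, then $\sem\pi\cong\sem{\pi'}$ in $\sem\Gamma_\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We prove membership by induction on $\pi$, for all valuations at once. The propositional rules are covered by Theorems~\ref{thm:mall} and~\ref{thm:linear}. For the rule $\forall$, let $C$ be the negation of the context, which does not depend on $X$. If the fan maps $C$ into $\sem A_{\rho[X:=T]}$ for every $T$, then it maps $C$ into their intersection. The same argument applies without $C$ if the context is empty. For the rule $\exists$, equation \eqref{eq:subst} gives $\sem{A[B/X]}_\rho\subset\sem{\exists X.A}_\rho$.

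The sum of $\sem\pi$ lies in $\beh(\sem\Gamma_\rho)$ by Proposition~\ref{prop:beh}(1). Every building block has positive coefficients and symmetric slices, and execution preserves both properties. Since $\sem\pi\perp\nil$, all wagers are finite, hence zero. So the sum is successful. Finally, each slice is the execution of finitely many slices that act as partial matchings on the cells of a common rational grid. It is therefore such a matching itself.

(2) Write $\pi\sim\pi'$ if $\sem\pi\cong\sem{\pi'}$ for every valuation. The propositional rules preserve $\sim$, since they are operations on morphisms of $\mathbb T$. The rule $\exists$ preserves it, because enlarging a type only removes probes. The rule $\forall$ preserves it by Corollary~\ref{cor:gen}, since the type of its conclusion is the intersection of the types of its premise.

It remains to treat a reduction at the root. A propositional step preserves $\sim$ by Theorem~\ref{thm:cat}, applied at each valuation. Commuting a cut with a quantifier rule does not change the fan. Neither does the principal step between $\forall$ and $\exists$, because $\sem{\pi_0[B/X]}=\sem{\pi_0}$ for every proof $\pi_0$.
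\end{proof}

The equivalence in (2) is not trivial: tests read off the results of computations.

\begin{corollary}
If a proof $\pi$ of $\forall X.\,{!}(X\multimap X)\multimap X\multimap X$ reduces to the $n$-th Church numeral, then a fixed probe takes the value $2^nm(\omega_0)$ on $\sem\pi$. In particular, distinct numerals have inequivalent interpretations.
\end{corollary}

\begin{proof}
Let $t$ be the edge of weight $\omega_0$ from the second half of $J$ to the first. Then $t\in I^\perp$ and $\langle\uu,t\rangle=m(\omega_0)$. Instantiate $X$ by $\sigma I$, and apply $\sem\pi$ to ${!}(2\,\id)$ and $s\uu$, through the isomorphisms of Theorem~\ref{thm:mall}. By Theorem~\ref{thm:main}(2) and Proposition~\ref{prop:maps}, the result is equivalent to $2^ns\uu$. Evaluate it at $r^*t$.

The arguments and this final test combine into one total fan of the orthogonal type, independent of $n$. Exactly one of its branches sees $\sem\pi$. Its sum, with the gauges removed, therefore gives the stated value; we take this evaluation as the fixed probe. If two numerals were equivalent, they would agree on each branch of this fan, and the values $2^nm(\omega_0)$ would coincide.
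\end{proof}

In this corollary the word probe is used for evaluation against all branches of one fixed fan, at most one of which contributes. It follows that every numerical function definable in System~F is computed by execution in the model, far beyond the elementary functions.

\section{Conclusion and Perspectives}

Interaction graphs with measure-preserving edges interpret full second-order linear logic when countable dialects are allowed, and cannot do so with finite ones. Neither continuous dialects, nor dilations, nor polarities are needed, and the interpretation of proofs is a denotational model.

The invariance we prove concerns the fan $\sem\pi$. The sums of $\sem\pi$ and $\sem{\pi'}$ may differ, on a given test, by a ratio of gauges. Proposition~\ref{prop:gauge} shows that some such correction is unavoidable for a linear category of projects with symmetric structure maps. We do not claim any completeness property, and we do not know whether ${!}A$ is the free commutative comonoid on $A$.

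The proof of Theorem~\ref{thm:finite} compares growth rates of numbers of states. It would be interesting to know whether bounds on the decay of the dialects single out exponentials between the elementary and the full ones.

\end{document}
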